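# A short proof of the blow-up asymptotics for the three-dimensional Hartree Brezis–Nirenberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Yang determined the profile, rate and location of one-bubble blow-up for the critical Hartree Brezis–Nirenberg problem in dimension three. We give a short proof of their results. Divided by the nearest bubble, the solution satisfies an integral equation on $\mathbb S^3$ in which the domain and the potential enter only through one small Hilbert–Schmidt operator. One $L^2$ estimate and one projection onto the first spherical harmonics then give the blow-up law. The proof also extends the range of the Riesz exponent from $0<\mu<2$ to $0<\mu<3$ and sharpens the remainders.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded open set with $C^2$ boundary. For $0<\mu<3$ put
$$p=6-\mu,\qquad A_\mu=\frac{3\,\Gamma(\frac{6-\mu}2)}{\pi^{3/2}\,\Gamma(\frac{3-\mu}2)},\qquad \mathcal W(v)=\iint\frac{|v(x)|^p|v(y)|^p}{|x-y|^\mu}\,dx\,dy .$$
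We regard $H^1_0(\Omega)$ as a subspace of $\dot H^1(\mathbb R^3)$, with scalar product $(v,w)=\int\nabla v\cdot\nabla w$ and norm $\|v\|$. We study weak solutions $u_\varepsilon\in H_0^1(\Omega)$ of
$$-\Delta u+(Q+\varepsilon V)u=A_\mu\,(|\cdot|^{-\mu}*u^p)\,u^{p-1},\qquad u>0\quad\text{in }\Omega, \tag{1}$$
such that
$$\frac{\|u_\varepsilon\|^2}{\mathcal W(u_\varepsilon)^{1/p}}\longrightarrow\inf_{0\ne v\in\dot H^1(\mathbb R^3)}\frac{\|v\|^2}{\mathcal W(v)^{1/p}}\qquad(\varepsilon\to0^+). \tag{2}$$

The bubbles $U_{z,\lambda}(x)=\lambda^{1/2}(1+\lambda^2|x-z|^2)^{-1/2}$ solve $-\Delta U=3U^5$. Let $P$ be the orthogonal projection of $\dot H^1(\mathbb R^3)$ onto $H_0^1(\Omega)$. Let $T_{z,\lambda}$ be the span of $PU_{z,\lambda}$ and its derivatives in $z_1,z_2,z_3,\lambda$. Write $T^\perp_{z,\lambda}$ for its orthogonal complement in $H^1_0(\Omega)$, and $\Pi^\perp_{z,\lambda}$ for the projection onto that complement.

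If $-\Delta+a$ is coercive, let $G_a$ be its Dirichlet Green function, normalized by $(-\Delta+a)G_a(\cdot,y)=4\pi\delta_y$. Put
$$H_a(x,y)=\frac1{|x-y|}-G_a(x,y),\qquad\phi_a(x)=H_a(x,x),\qquad\Theta_V(x)=\int_\Omega V(y)\,G_Q(x,y)^2\,dy .$$
We make two assumptions.

* **(A1)** $Q$ and $V$ are Lipschitz on $\overline\Omega$, and $-\Delta+Q$ is coercive.
* **(A2)** At every $z_0\in\Omega$ with $\phi_Q(z_0)=0$ and $\nabla\phi_Q(z_0)=0$, we have $Q(z_0)<0$, and $\nabla\phi_Q$ is differentiable with invertible derivative.

**Theorem.** *Let $0<\mu<3$, assume (A1) and (A2), and let $u_\varepsilon$ satisfy (1) and (2). For small $\varepsilon$ there are $z_\varepsilon$ in a fixed compact subset of $\Omega$, numbers $\lambda_\varepsilon,\alpha_\varepsilon>0$, and $r_\varepsilon\in T^\perp_{z_\varepsilon,\lambda_\varepsilon}$ such that*
$$u_\varepsilon=\alpha_\varepsilon\Big(PU_{z_\varepsilon,\lambda_\varepsilon}-\lambda_\varepsilon^{-1/2}\,\Pi^\perp_{z_\varepsilon,\lambda_\varepsilon}\big(H_Q(z_\varepsilon,\cdot)-H_0(z_\varepsilon,\cdot)\big)+r_\varepsilon\Big). \tag{3}$$
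*Along any subsequence with $z_\varepsilon\to z_0$ we have $\phi_Q(z_0)=0$, $Q(z_0)<0$ and $\Theta_V(z_0)\le0$. With*
$$\kappa=\frac{|\Theta_V(z_0)|}{4\pi^2|Q(z_0)|},$$
*the following hold for every $\theta<1$:*
$$|z_\varepsilon-z_0|=O(\varepsilon^\theta),\qquad\phi_Q(z_\varepsilon)=O(\varepsilon^{2\theta}),\qquad\lambda_\varepsilon^{-1}=\kappa\varepsilon+O(\varepsilon^{2\theta}), \tag{4}$$
$$\alpha_\varepsilon=1+\frac{16}{3\pi}\phi_0(z_0)\,\kappa\varepsilon+O(\varepsilon^{3/2}),\qquad\|r_\varepsilon\|=O(\varepsilon^{3/2}), \tag{5}$$
$$u_\varepsilon=U_{z_\varepsilon,\lambda_\varepsilon}-\lambda_\varepsilon^{-1/2}H_Q(z_\varepsilon,\cdot)+O(\varepsilon\, U_{z_\varepsilon,\lambda_\varepsilon})\quad\text{uniformly in }\Omega. \tag{6}$$

### Previous results

For the local equation, with right side $3u^5$, such asymptotics go back to Brezis and Peletier [BP] in a ball. Frank, König and Kovařík [FKK] proved them in general domains, and König and Laurain [KL] treated several bubbles. Least-energy solutions of (1) were analysed by Gao [G] and, as reported in [WY], by Gao, Ghimenti, Yang and Zhao. See [VWY] for a fractional analogue.

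For general solutions of (1)–(2), the best known result is that of Wu and Yang [WY, Theorems 1.4 and 1.5], and theirs is the only proof I know of. They assume $0<\mu<2$, that $Q,V$ are Lipschitz, that $Q\in C^{2,\sigma}_{\rm loc}$, and the conditions in (A2) at all zeros of $\phi_Q$. They also assume that $Q$ is critical in the sense of Hebey and Vaugon. Criticality includes the inequality $\int(|\nabla v|^2+Qv^2)\ge S\|v\|_{L^6}^2$, where $S$ is the Sobolev constant, so it implies coercivity. Their hypotheses therefore imply ours.

Their Theorem 1.4 asserts (3), $\phi_Q(z_0)=0$, $\Theta_V(z_0)\le 0$, and
$$|z_\varepsilon-z_0|=o(\varepsilon^{1/2}),\qquad\phi_Q(z_\varepsilon)=o(\varepsilon),\qquad\varepsilon\lambda_\varepsilon\to1/\kappa\in(0,\infty],$$
$$\alpha_\varepsilon=1+\frac{4\phi_0(z_0)|\Theta_V(z_0)|}{3\pi^3|Q(z_0)|}\,\varepsilon+o(\varepsilon),\qquad\|r_\varepsilon\|=O(\varepsilon^{3/2}).$$
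These estimates follow from (4) and (5). Their Theorem 1.5 asserts that $\varepsilon\sup u_\varepsilon^2$ and $\varepsilon u_\varepsilon(z_\varepsilon)^2$ tend to $1/\kappa$, and that $\lambda_\varepsilon^{1/2}u_\varepsilon\to G_Q(\cdot,z_0)$ uniformly away from $z_0$. This follows from (6), because $H_Q(z_\varepsilon,\cdot)$ converges uniformly to the bounded function $H_Q(z_0,\cdot)$ (see Section 2).

### What is new

The main contribution is the proof. Following [FKK], Wu and Yang make two successive expansions in $H^1_0$, each based on an imported coercivity inequality. They use a boundary Pohozaev identity twice, each time with a trace estimate for the remainder. They also compute zero-mode coefficients and expand the Hartree double integrals to second order.

None of these steps is needed here, for three reasons.

1. We use the Green function of the full operator $-\Delta+Q+\varepsilon V$. The dependence on $\varepsilon$ then reduces to the resolvent identity.
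2. We centre at the nearest *unprojected* bubble $U$. Then $u_\varepsilon/U-1$ is $O(\lambda^{-3/2})$ in $L^2(\mathbb S^3)$, so all quadratic terms are negligible and none has to be computed.
3. A single estimate, (21), excludes the boundary, locates $z_0$ and gives the rate.

The range $2\le\mu<3$, the weaker assumptions on $Q$, the sharper remainders for $z_\varepsilon,\lambda_\varepsilon,\alpha_\varepsilon$, and the uniform expansion (6) come at no extra cost.

Several ingredients are borrowed. Stereographic projection was used for the Hardy–Littlewood–Sobolev (HLS) inequality by Lieb [Lb], and for the nondegeneracy of the Hartree bubble by Li, Liu, Tang and Xu [LLTX]. The Green function of the full operator is used in the constructions of [DDM]. Choosing parameters by minimizing a distance is due to Bahri and Coron [BC]. The bound $u\lesssim U$ goes back to Han [H] in the local case. A one-variable form of (11), and the way (A2) is used, come from [FKK].

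### Results quoted

Besides linear elliptic theory and the HLS inequality, we use four classical facts.

* **(F1)** The bubbles maximize $\mathcal W(v)/\|v\|_{L^6}^{2p}$ [Lb].
* **(F2)** The nonnegative minimizers of $\|v\|/\|v\|_{L^6}$ are the positive multiples of the bubbles [T]. Normalized minimizing sequences are precompact in $\dot H^1(\mathbb R^3)$ up to translations and dilations [Ls].
* **(F3)** If $v\in H_0^1(\Omega)$ solves $-\Delta v=bv$ with $b\in L^{3/2}(\Omega)$, then $v\in L^q(\Omega)$ for all $q<\infty$ [BK].
* **(F4)** For $0<s<3$, let $J_s$ be the integral operator on $\mathbb S^3\subset\mathbb R^4$ with kernel $c_s|\omega-\omega'|^{-s}$, normalized by $J_s1=1$. On spherical harmonics of degree $\ell$ it has the eigenvalue $\prod_{i=0}^{\ell-1}\frac{s+2i}{6-s+2i}$. This is the Funk–Hecke formula; see [FL].

Throughout, $\theta\in[\frac34,1)$ is fixed and $d(x)=\operatorname{dist}(x,\mathbb R^3\setminus\Omega)$. Constants do not depend on $\varepsilon$, $z$ or $\lambda$.

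## 2. The Green function

Let $a$ and $b$ each be either $0$ or $Q+\varepsilon V$ with $\varepsilon\ge0$ small. The Dirichlet resolvent $R_a=(-\Delta+a)^{-1}$ has the symmetric kernel $G_a/4\pi$. It is uniformly bounded from $L^{6/5}(\Omega)$ to $H^1_0(\Omega)$, and from $L^2(\Omega)$ to $H^2(\Omega)\subset C(\overline\Omega)$.

Outside $\Omega\times\Omega$ we set $G_a=0$ and $H_a=|x-y|^{-1}$. We write
$$D_a(y)=H_a(\cdot,y)-H_0(\cdot,y),\qquad\|v\|_*=\|v\|+\sup|v| .$$
The resolvent identity reads
$$D_a(y)-D_b(y)=G_b(\cdot,y)-G_a(\cdot,y)=R_a\big[(a-b)\,G_b(\cdot,y)\big]. \tag{7}$$

By the maximum principle, $0\le H_0(x,y)\le\min\{|x-y|^{-1},d(x)^{-1}\}$. Hence $G_0(\cdot,y)$ is bounded in $L^2(\Omega)$, and (7) with $b=0$ gives
$$\|D_a(y)\|_*\lesssim1,\qquad|G_a(x,y)|+|H_a(x,y)|\lesssim|x-y|^{-1},\qquad|H_a(x,y)|\lesssim d(x)^{-1}. \tag{8}$$
Then (7) with $b=Q$ gives
$$\|D_{Q+\varepsilon V}(y)-D_Q(y)\|_*\lesssim\varepsilon. \tag{9}$$

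At the boundary point nearest to $z\in\Omega$ there is an exterior ball of a fixed radius $r_0$. Comparing $G_0$ with the Green function of the complement of this ball gives $\phi_0(z)\ge r_0/((r_0+d(z))^2-r_0^2)$. By (8), there are $c,C>0$ with
$$d(z)\,\phi_a(z)\ge c-C\,d(z). \tag{10}$$

**Lemma 1.** *(a) We have $\phi_a\in C^1(\Omega)$ and $|\nabla\phi_a(z)|+|\nabla_zH_a(z,y)|\lesssim d(z)^{-2}$ for distinct $z,y\in\Omega$. With $d=d(z)$, for $x,y\in B(z,d/2)$,*
$$H_a(x,y)=\mathcal T(x,y)+O\big(d^{-2-\theta}(|x-z|+|y-z|)^{1+\theta}\big), \tag{11}$$
*where*
$$\mathcal T(x,y)=\phi_a(z)+\tfrac12\nabla\phi_a(z)\cdot(x+y-2z)-\tfrac12a(z)|x-y| .$$

*(b) Let $a=Q+\varepsilon V$. Uniformly for $z$ in compact subsets of $\Omega$ and $y\in\mathbb R^3$,*
$$\phi_a(z)=\phi_Q(z)+\frac{\varepsilon}{4\pi}\Theta_V(z)+O(\varepsilon^2),\qquad\nabla\phi_a(z)=\nabla\phi_Q(z)+O(\varepsilon), \tag{12}$$
$$\|D_a(y)-D_Q(z)\|_*\lesssim\varepsilon+|y-z|. \tag{13}$$
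*In particular, $\Theta_V=\lim_{\varepsilon\to0}4\pi(\phi_a-\phi_Q)/\varepsilon$ is locally Lipschitz.*

*Proof.* (a) Put $S_a(x,y)=H_a(x,y)+\frac12a(y)|x-y|$. Since $\Delta_xH_a=-aG_a$,
$$\Delta_xS_a(x,y)=a(x)H_a(x,y)+\frac{a(y)-a(x)}{|x-y|}. \tag{14}$$
Replace $H_a$, $S_a$ and $a$ by $H=d\,H_a(z+dx,z+dy)$, $S=d\,S_a(z+dx,z+dy)$ and $d^2a(z+dx)$. This preserves (14) and keeps the Lipschitz norm of $a$ bounded, so we may take $z=0$ and $d=1$.

By (8) and (14), $S(\cdot,y)$ and its Laplacian are bounded on $B_{7/8}$. Hence $S(\cdot,y)$ is bounded in $C^{1,\theta}(B_{3/4})$, uniformly in $y$. This gives the gradient bound for $H$. By symmetry, $H$ is Lipschitz on $B_{3/4}\times B_{3/4}$.

Let $y\in B_{1/2}$. On $B_{3/4}$ the function $S(\cdot,y)-S(\cdot,0)$ is $O(|y|)$. Its Laplacian is $O(\min\{1,|y|/|x|\})$, by (14) and the identity
$$\frac{a(y)-a(x)}{|x-y|}-\frac{a(0)-a(x)}{|x|}=\frac{a(y)-a(0)}{|x|}+\frac{a(y)-a(x)}{|x-y|}\cdot\frac{|x|-|x-y|}{|x|}.$$
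So the Laplacian is $O(|y|^\theta)$ in $L^{3/\theta}$. Since $3/\theta>3$, the gradient of this function is $O(|y|^\theta)$ on $B_{1/2}$. Therefore
$$S(x,y)=S(x,0)+S(0,y)-S(0,0)+O(|x||y|^\theta).$$
Now use $S(0,y)=S(y,0)+O(|y|^2)$ and the $C^{1,\theta}$ bound for $S(\cdot,0)$ to get
$$S(x,y)=S(0,0)+\nabla_xS(0,0)\cdot(x+y)+O\big((|x|+|y|)^{1+\theta}\big).$$
Taking $x=y$ shows that $\nabla\phi_a(z)=2\nabla_xS_a(z,z)$. The remainder is locally uniform in $z$, so $\phi_a\in C^1$. This proves (a).

(b) By (7), $\phi_a(z)-\phi_Q(z)=\frac\varepsilon{4\pi}\int_\Omega VG_a(z,\cdot)G_Q(z,\cdot)$. By (9), $G_a=G_Q+O(\varepsilon)$, which gives the first part of (12). By (9) and (14), $S_a(\cdot,z)-S_Q(\cdot,z)$ and its Laplacian are $O(\varepsilon)$ near $z$. Hence so is its gradient at $z$, which gives the second part.

By (8) and (9), it suffices to prove (13) for $\varepsilon=0$ and $y\in B(z,d(z)/2)$. The supremum norm is controlled by the gradient bound in (a). For the $H^1_0$ norm, use $D_Q(y)=R_Q[QG_0(\cdot,y)]$ and note that $|\nabla_yG_0(x,y)|\lesssim|x-y|^{-2}+d(y)^{-2}$ is bounded in $L^{6/5}(\Omega,dx)$. ∎

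## 3. The equation on the sphere

Fix $U=U_{z,\lambda}$. We regard functions on $\mathbb R^3$ as functions on $\mathbb S^3$ through the stereographic map
$$\omega(x)=\frac{(2X,\;1-|X|^2)}{1+|X|^2},\qquad X=\lambda(x-z).$$
The uniform probability measure becomes $d\sigma=\frac4{\pi^2}U^6dx$. We write $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ for the norm of $L^q(\sigma)$ and the scalar product of $L^2(\sigma)$. Direct computation gives
$$|\omega(x)-\omega(y)|=2U(x)U(y)|x-y|,\qquad(\lambda^{-1}\nabla_z,\ \lambda\partial_\lambda)\,U=\tfrac12\,\omega\,U. \tag{15}$$
In particular $-\Delta(\omega_jU)=15\,\omega_jU^5$ for $j=1,\dots,4$.

The first identity in (15) gives, for $0<s<3$,
$$A_s\,|\cdot|^{-s}*(U^{6-s}F)=3\,U^sJ_sF .$$
To check the constant, take $F=1$, let $|x|\to\infty$, and use $\int U_{0,1}^{6-s}=3/A_s$. Note that $A_1=9/(4\pi)$.

Put $K=J_1$ and $J=J_\mu$. The case $s=\mu$ shows that, for $u=Uf$, the right side of (1) is $3U^5n(f)$, where
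$$n(f)=f^{p-1}J(f^p).$$
The case $s=1$ shows that
$$R_a(3U^5F)=U\,(K-E_a)F,\qquad E_aF(x)=\frac{3\pi}{16}\int\frac{H_a(x,y)}{U(x)U(y)}\,F(y)\,d\sigma(y). \tag{16}$$
So, with $a=Q+\varepsilon V$, equation (1) becomes
$$f=(K-E_a)\,n(f). \tag{17}$$

We record three mapping properties.

* Each $J_s$ is a contraction on every $L^q$. By HLS it maps $L^r$ to $L^q$ when $1<r<q<\infty$ and $\frac1r-\frac1q=1-\frac s3$.
* The kernel of $K$ is square integrable in each variable. So $K$ maps $L^2$ to $L^\infty$ and, by duality, $L^1$ to $L^2$.
* By (8) and (15), the kernels of $E_a$ and $K-E_a$ are bounded in absolute value by a constant times the kernel of $K$.

The next lemma contains all the quantitative nonlinear analysis.

**Lemma 2.** *Let $E$ be a bounded operator on $L^2(\sigma)$. Let $0\le f\le M$ satisfy $f=(K-E)n(f)$ and $\langle f,\omega\rangle=0$. If $\|f-1\|_2$ is small enough, then*
$$\|f-1\|_2+\|n(f)-1\|_2\lesssim\|E\|_{\rm op},\qquad|\langle E1,\omega\rangle|\lesssim\|E\|_{\rm op}^2 .$$
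*The constants and the required smallness depend only on $M$ and $\mu$.*

*Proof.* Put $g=f-1$ and $\Lambda=(p-1)+pJ$. We have
$$n(f)-1=(f^{p-1}-1)+J(f^p-1)+(f^{p-1}-1)\,J(f^p-1).$$
Taylor's formula on $[0,M]$ and the contraction property of $J$ give
$$\|n(f)-1\|_2\lesssim\|g\|_2,\qquad n(f)=1+\Lambda g+h\quad\text{with}\quad\|h\|_1\lesssim\|g\|_2^2 .$$
The equation becomes
$$(1-K\Lambda)g=Kh-E\,n(f). \tag{18}$$

By (F4), the eigenvalues of $K$ are $1,\frac15,\frac3{35},\dots$ and those of $J$ are $1,\frac\mu p,\dots$. Both sequences are positive and decreasing. Since $p-1+\mu=5$, the operator $1-K\Lambda$ equals $2-2p\ne0$ in degree $0$, vanishes in degree $1$, and is at least $\frac47$ in higher degrees.

As $g$ has no component of degree $1$, (18) yields
$$\|g\|_2\lesssim\|h\|_1+\|E\|_{\rm op}\lesssim\|g\|_2^2+\|E\|_{\rm op}.$$
This proves the first claim. Pairing (18) with $\omega$ gives
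$$\langle E1,\omega\rangle=\langle Kh,\omega\rangle-\langle E(n(f)-1),\omega\rangle=O(\|E\|^2_{\rm op}).\qquad∎$$

**Lemma 3.** *Let $z\in\Omega$, $d=d(z)$ and $\delta=(\lambda d)^{-1}\le1$. Then*
$$\|E_a\|_{\rm op}^2\lesssim\frac{\phi_a(z)^2}{\lambda^2}+\delta^3,\qquad\langle E_a1,1\rangle=\frac{16}{3\pi}\frac{\phi_a(z)}\lambda+O(\delta^2),$$
$$\langle E_a1,\omega\rangle=\frac{16}{15\pi}\Big(\frac{\nabla\phi_a(z)}{\lambda^2},\ \frac{\pi a(z)}{\lambda^2}-\frac{\phi_a(z)}\lambda\Big)+O(\delta^{2+\theta}).$$

*Proof.* Let $B=B(z,d/2)$ and $\ell=|x-z|+|y-z|$. The kernel of $E_a$ is $O(|\omega(x)-\omega(y)|^{-1})$. So its absolute value and its square both have integral $O(\sigma(\mathbb R^3\setminus B))=O(\delta^3)$ outside $B\times B$.

On $B\times B$, Lemma 1 gives $|H_a|\lesssim|\phi_a(z)|+d^{-2}\ell$. Since $\int U^4\lesssim\lambda^{-1}$ and $\int_B|x-z|^2U^4\lesssim d\lambda^{-2}$,
$$\iint_{B\times B}H_a^2\,U(x)^4U(y)^4\,dx\,dy\lesssim\frac{\phi_a(z)^2}{\lambda^2}+\delta^3 .$$
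This bounds the Hilbert–Schmidt norm of $E_a$, and hence its operator norm.

For $\psi\in\{1,\omega_1,\dots,\omega_4\}$ we have
$$\langle E_a1,\psi\rangle=\frac3{\pi^3}\iint H_a(x,y)\,\psi(x)\,U(x)^5U(y)^5\,dx\,dy. \tag{19}$$
Here $U^5dx=\frac{4\pi}3\lambda^{-1/2}\rho(X)\,dX$, where $\rho=\frac3{4\pi}U_{0,1}^5$ is a radial probability density with finite moments of order less than $2$. Outside $B\times B$ we have $\ell\ge d/2$, so $|\mathcal T|\lesssim d^{-1}+d^{-2}\ell\lesssim d^{-2-\theta}\ell^{1+\theta}$. Together with (11) and the first paragraph, this shows that replacing $H_a$ by $\mathcal T$ on all of $\mathbb R^3\times\mathbb R^3$ changes (19) by $O(\delta^{2+\theta})$.

Only one integral has to be computed:
$$\iint|X-Y|\,\rho(X)\rho(Y)\,dX\,dY=\pi .$$
Indeed, the radial function $m=|\cdot|*\rho$ satisfies $\Delta m=2U_{0,1}$ and $m(0)=2$. Hence $(rm)'=2\sqrt{1+r^2}$, and integration by parts gives
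$$\int m\rho=\int_0^\infty rm\cdot\frac{3r\,dr}{(1+r^2)^{5/2}}=\int_0^\infty\frac{2\,dr}{1+r^2}=\pi .$$
Consequently, for any $\zeta\in\mathbb R^3$ and $\nu>0$,
$$\frac3{\pi^3}\iint\mathcal T(x,y)\,U_{\zeta,\nu}(x)^5U_{\zeta,\nu}(y)^5\,dx\,dy=\frac{16}{3\pi\nu}\Big(\phi_a(z)+\nabla\phi_a(z)\cdot(\zeta-z)-\frac{\pi a(z)}{2\nu}\Big).$$
Setting $(\zeta,\nu)=(z,\lambda)$ gives the formula for $\langle E_a1,1\rangle$. Now apply $(\lambda^{-1}\nabla_\zeta,\lambda\partial_\nu)$ at that point. By (15) and the symmetry of $\mathcal T$, this inserts the factor $5\omega(x)$ on the left, and gives the formula for $\langle E_a1,\omega\rangle$. ∎

## 4. Proof of the theorem

Write $u=u_\varepsilon$ and $a=Q+\varepsilon V$.

### Step 1. The nearest bubble

By (F1) and (F2), the bubbles minimize the quotient in (2), and (2) forces $\|u\|/\|u\|_{L^6}$ to tend to its infimum. By (F2) there are $t>0$ and $U=U_{z,\lambda}$ with $\|u/t-U\|\to0$. In particular $\int_{\mathbb R^3\setminus\Omega}U^6\to0$. Since $\Omega$ is bounded, $\lambda\to\infty$. By the exterior ball condition, $z\in\Omega$ and $\delta=(\lambda d(z))^{-1}\to0$.

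It follows that $u/t\to0$ in $L^2(\Omega)$. Also $A_\mu\mathcal W(U)=3\int U^6=\|U\|^2$. Testing (1) with $u$ therefore gives $t^2(1+o(1))=t^{2p}(1+o(1))$. Hence $t\to1$ and $\|u-U\|\to0$.

We shall use the following observation twice. Let $U'=U_{z',\lambda'}$, where
$$\lambda|z'-z|\le1,\qquad|\log(\lambda'/\lambda)|\le1,\qquad\text{and let }\ \tfrac12\le\alpha\le2. \tag{20}$$
If $\|U-\alpha U'\|\to0$, then
$$\alpha\to1\qquad\text{and}\qquad\tau:=\big(\lambda'(z-z'),\ \log(\lambda/\lambda')\big)\to0 .$$
To see this, rescale to $(z,\lambda)=(0,1)$. The set (20) is then compact, and $(z',\lambda',\alpha)\mapsto\alpha U'$ is continuous and injective.

Thus the minimum of $\|u-U'\|$ over the $(z',\lambda')$ in (20) is attained at an interior point. Rename that point $(z,\lambda)$ and put $f=u/U$. We still have $\delta\to0$ and $\|u-U\|\to0$, so $f\to1$ in $L^6(\sigma)$. By (15), minimality gives $(u-U,\omega_jU)=0$ for each $j$, that is, $\langle f,\omega\rangle=0$.

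### Step 2. The function $f$ is uniformly bounded

This is the Brezis–Kato argument. Write $n(f)=\gamma f$ with $\gamma=f^{p-2}J(f^p)$. We have $f^{p-2}\to1$ in $L^{6/(p-2)}$ and, by HLS, $J(f^p)\to1$ in $L^{6/\mu}$. Hence $\gamma\to1$ in $L^{3/2}$.

Let $q=4p-2$. Since $-\Delta u=(3U^4\gamma-a)u$, (F3) shows that $\|f\|_q$ is finite. By (17), $f\lesssim Kf+K(|\gamma-1|f)$. So HLS and Hölder's inequality give
$$\|f\|_q\lesssim\|f\|_2+\|\gamma-1\|_{3/2}\,\|f\|_q .$$
Thus $\|f\|_q\lesssim1$. Using (17) again, $\|f\|_\infty\lesssim\|n(f)\|_2\le\|f\|_q^{2p-1}\lesssim1$.

### Step 3. The balance law

Lemmas 2 and 3 now give
$$\frac{|\nabla\phi_a(z)|}{\lambda^2}+\Big|\frac{\phi_a(z)}\lambda-\frac{\pi a(z)}{\lambda^2}\Big|\lesssim\frac{\phi_a(z)^2}{\lambda^2}+\delta^{2+\theta}. \tag{21}$$
We have $\lambda^{-1}\lesssim\delta$ and, by (8), $|\phi_a(z)|/\lambda\lesssim\delta$. So (21) gives $|\phi_a(z)|/\lambda\lesssim\delta^2$, that is, $d(z)|\phi_a(z)|\lesssim\delta\to0$. By (10), $d(z)$ is bounded away from zero.

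Hence $\delta\lesssim\lambda^{-1}$ and $\phi_a(z)=O(\lambda^{-1})$. Inserting this in (21) and in Lemmas 2 and 3, we obtain
$$\phi_a(z)=\frac{\pi a(z)}\lambda+O(\lambda^{-1-\theta}),\qquad\nabla\phi_a(z)=O(\lambda^{-\theta}), \tag{22}$$
$$\|f-1\|_2+\|n(f)-1\|_2\lesssim\lambda^{-3/2}. \tag{23}$$

### Step 4. Location and rate

Take a subsequence with $z\to z_0\in\Omega$, and put $\eta=\varepsilon+\lambda^{-1}$. By (12) and (22),
$$\phi_Q(z)+\frac\varepsilon{4\pi}\Theta_V(z)=\frac{\pi Q(z)}\lambda+O(\eta^{1+\theta}),\qquad\nabla\phi_Q(z)=O(\eta^\theta).$$
So $\phi_Q(z_0)=0$ and $\nabla\phi_Q(z_0)=0$. By (A2), $Q(z_0)<0$ and
$$|z-z_0|\lesssim|\nabla\phi_Q(z)|\lesssim\eta^\theta,\qquad|\phi_Q(z)|\lesssim|z-z_0|^2\lesssim\eta^{2\theta}.$$
Since $Q$ and $\Theta_V$ are locally Lipschitz, it follows that
$$\frac1\lambda=\frac{\Theta_V(z_0)}{4\pi^2Q(z_0)}\,\varepsilon+O(\eta^{2\theta}).$$
As $2\theta>1$, this gives $\eta\lesssim\varepsilon$. As $\lambda>0$, it then gives $\Theta_V(z_0)\le0$. This proves (4) for the parameters $(z,\lambda)$.

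### Step 5. The profile

By (16) and (17), $u=R_a(3U^5)+w$, where
$$w=R_a\big(3U^5(n(f)-1)\big)=U\,(K-E_a)(n(f)-1).$$
By (23),
$$\|w\|\lesssim\|n(f)-1\|_{6/5}\lesssim\lambda^{-3/2},\qquad|w|\lesssim\|n(f)-1\|_2\,U\lesssim\lambda^{-3/2}U .$$
Since $PU=R_0(3U^5)$ and $\lambda^{-1}\lesssim\varepsilon$, estimate (13) gives, in the norm $\|\cdot\|_*$,
$$PU-R_a(3U^5)=\lambda^{-1/2}\int D_a(z+Y/\lambda)\,\rho(Y)\,dY=\lambda^{-1/2}D_Q(z)+O(\varepsilon\lambda^{-1/2}).$$
Therefore
$$u=PU-\lambda^{-1/2}D_Q(z)+e,\qquad\|e\|\lesssim\varepsilon^{3/2},\qquad|e|\lesssim\varepsilon U, \tag{24}$$
where we used $U\gtrsim\lambda^{-1/2}$ on $\Omega$.

The function $U-PU-\lambda^{-1/2}H_0(\cdot,z)$ is harmonic in $\Omega$, with boundary values $U-\lambda^{-1/2}|x-z|^{-1}=O(\lambda^{-5/2})$. So (24) and the maximum principle prove (6) for the parameters $(z,\lambda)$.

### Step 6. The orthogonal form

It remains to rewrite (24) in the form (3), which requires a small change of parameters. Primes will refer to a bubble $U'$ with parameters as in (20). By (16), $U'-PU'=U'E_0'1\ge0$. Lemma 3 with $a=0$ gives
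$$\|U'-PU'\|^2=(U'-PU',U')=3\int U'^5(U'-PU')=\|U'\|^2\Big(\frac{16}{3\pi}\frac{\phi_0(z')}{\lambda'}+O(\lambda^{-2})\Big). \tag{25}$$

Choose $(z',\lambda',\alpha)$ to minimize $\|u-\alpha PU'\|$ on the set (20). This choice does not depend on the subsequence in Step 4. By (25) the minimum tends to $0$, and so does $\|U-\alpha U'\|$. By Step 1, $\alpha\to1$ and $\tau\to0$. The minimum is therefore interior, which means that
$$v:=u-\alpha PU'\in T^\perp_{z',\lambda'} .$$

By (15), Taylor's formula and scaling,
$$U=U'+\tfrac12(\tau\cdot\omega')\,U'+O(|\tau|^2)\quad\text{in }\dot H^1(\mathbb R^3). \tag{26}$$
Hence
$$v=(u-U)+(1-\alpha)U'+\tfrac12(\tau\cdot\omega')\,U'+\alpha(U'-PU')+O(|\tau|^2).$$
Pair this identity with the five functions $Z\in\{U',\omega_1'U',\dots,\omega_4'U'\}$. They are mutually orthogonal, have constant norms, and satisfy $|\Delta Z|\le15U'^5\lesssim U^5$. We have $(v,Z)=(v,PZ)=0$. By (23) and (25),
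$$|(u-U,Z)|\lesssim\|f-1\|_1\lesssim\lambda^{-3/2},\qquad|(U'-PU',Z)|\lesssim\int U'^5(U'-PU')\lesssim\lambda^{-1}.$$
The choices $Z=\omega_j'U'$ give $|\tau|\lesssim\lambda^{-1}+|\tau|^2$, so $\tau=O(\lambda^{-1})$. The choice $Z=U'$ then gives
$$\alpha=1+\frac{16}{3\pi}\frac{\phi_0(z')}{\lambda'}+O(\lambda^{-3/2}). \tag{27}$$

Set $(z_\varepsilon,\lambda_\varepsilon,\alpha_\varepsilon)=(z',\lambda',\alpha)$. Since $\tau=O(\lambda^{-1})=O(\varepsilon)$, we have $z'=z+O(\varepsilon^2)$ and $\lambda'/\lambda=1+O(\varepsilon)$. By (15), also $U'/U=1+O(\varepsilon)$ uniformly. So, using Lemma 1(a), estimates (4) and (6) hold for the new parameters. Then (27) and (4) give the first part of (5).

Finally, write $\Pi^\perp=\Pi^\perp_{z',\lambda'}$ and define
$$r_\varepsilon=\alpha^{-1}v+\lambda'^{-1/2}\,\Pi^\perp D_Q(z')\in T^\perp_{z',\lambda'} ,$$
so that (3) holds. By (26), $\|\Pi^\perp PU\|\lesssim|\tau|^2\lesssim\varepsilon^2$. Since $v=\Pi^\perp u$, estimates (24), (8) and (13) give
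$$\|r_\varepsilon\|\lesssim\|\Pi^\perp PU\|+\|e\|+\big\|\lambda'^{-1/2}D_Q(z')-\alpha^{-1}\lambda^{-1/2}D_Q(z)\big\|\lesssim\varepsilon^{3/2}.$$
This completes the proof. ∎

**Remark.** The proof also applies to the local equation $-\Delta u+(Q+\varepsilon V)u=3u^5$, for solutions that form a minimizing sequence for the Sobolev quotient. Take $p=\mu=3$ and $J=\mathrm{Id}$, and replace $A_\mu\mathcal W(v)$ by $3\int v^6$. This gives a short proof of [FKK, Theorems 1.5 and 1.6].
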